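\documentclass[10pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\newcommand{\op}{\mathrm{op}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\eK}{\epsilon_{\mathrm{Kal}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\fw}{\mathfrak w}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
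\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\title{Distinction and arbitrary quadratic base change\\ for supercuspidal $L$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and let $G$ be a tame quasi-split reductive group over $F$. Under the usual hypotheses on $p$, we prove Prasad's multiplicity formula for every member of a regular supercuspidal $L$-packet of $G(E)$, whether or not $E/F$ is ramified. For general $G$ this was known only for unramified $E/F$, by work of C.~Wang. One step is Wang's Character Comparison Conjecture, which we prove after correcting its depth-zero factor. We then drop regularity, and prove the formula for the possibly reducible representations that make up a torally wild supercuspidal $L$-packet. It follows that such a packet has a distinguished member exactly when its parameter is a base change from $G^{\op}$.
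\end{abstract}

\tableofcontents

\section{Introduction}
Let $E/F$ be a quadratic extension of $p$-adic fields with $p\neq2$, and let $G$ be a quasi-split connected reductive group over $F$. A representation $\pi$ of $G(E)$ is distinguished by a character $\xi$ of $G(F)$ if $\Hom_{G(F)}(\pi,\xi)\ne0$. The relative Langlands program \cite{SV17} predicts that this property can be read from the Langlands parameter of $\pi$.

Prasad \cite{Pra15} has turned this prediction into a formula. He introduces a second quasi-split form $G^{\op}$ of $G_E$, and a quadratic character $\omega_\beta$ of each pure inner form $G_\beta(F)$, for $\beta\in H^1(\Gal(E/F),G(E))$. Put
\[m_\beta(\pi)=\dim\Hom_{G_\beta(F)}(\pi,\omega_\beta).\]
For a discrete series representation $\pi$ with Langlands--Vogan parameter $(\varphi,\lambda)$, he conjectures that
\begin{equation}\label{prasad}
\sum_{\beta}m_\beta(\pi)=\sum_{\tilde\varphi}\dim\Hom_{S_{\tilde\varphi}}(1,\lambda).
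\end{equation}
Here $\tilde\varphi$ runs over the classes of parameters of $G^{\op}(F)$ with base change $\varphi$, and $S_{\tilde\varphi}\subset S_\varphi$ are the centralizers in $\widehat G$. The representation $\lambda$ is normalized by a Whittaker datum whose character is trivial on $F$-points.

Much is known for particular groups; see \cite{Kab04,FLO12} for $\mathrm{GL}_n$ and unitary groups and \cite{AP18} for $\mathrm{SL}_n$. Beuzart-Plessis \cite{BP18} treated the Steinberg representation of a general group. For classical groups, he and Wan \cite{BPW23} obtained a necessary condition for a discrete packet to be distinguished, and the total multiplicity of certain packets. Hakim and Murnaghan \cite{HM08} reduced distinction of tame supercuspidal representations to depth zero. Their theory was refined in \cite{HL12} and applied to Kaletha's regular supercuspidal representations \cite{Kal19b} by Hakim \cite{Hak18} and Zhang \cite{Zha20}.

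The closest earlier work is that of Wang \cite{Wan22}. For regular supercuspidal packets, Wang reduces \eqref{prasad} to an identity between four characters of an elliptic torus, called the Character Comparison Conjecture. This gives \eqref{prasad} for those packets when $E/F$ is unramified. For ramified $E/F$, the groups treated there are $\mathrm{SL}_2$, $\mathrm{GL}_2$, and $\mathrm{GL}_n$ and $\mathrm U_n$ with $n$ odd. We remove these restrictions. Throughout, $G$ is tame and $p$ is as in \S\ref{ss:p}.

\begin{introthm}[Corollary \ref{cor:regular}]
For every quadratic extension $E/F$, formula \eqref{prasad} holds for all members of regular supercuspidal $L$-packets of $G(E)$.
\end{introthm}

Our method does not need regularity. Let $\varphi:W_E\to{}^LG$ be a discrete parameter that maps wild inertia into a torus. The last condition is automatic if $p$ does not divide the order of the Weyl group. Kaletha \cite{Kal19c} attaches to $\varphi$ a torus $T$, and to each admissible embedding $j:T\to G_E$ a supercuspidal representation $\pi_j$ of finite length. The $L$-packet consists of the constituents of the $\pi_j$. The group $S_\varphi$ may now be non-abelian, and $\pi_j$ corresponds to an induced representation $\Lambda_j$ of it.

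\begin{introthm}[Theorem \ref{thm:main} and Corollary \ref{cor:packet}]
For every quadratic extension $E/F$ and all such $\varphi$ and $j$, formula \eqref{prasad} holds for $(\pi_j,\Lambda_j)$. The $L$-packet of $\varphi$ has a member distinguished by Prasad's character of $G(F)$ if and only if $\varphi$ is a base change from $G^{\op}(F)$.
\end{introthm}

As far as we know, this is new for unramified $E/F$ as well. We also compute each term $m_\beta(\pi_j)$. When $\pi_j$ is reducible, we do not determine how the multiplicity is shared among its constituents. Their labelling in \cite{Kal19c} depends on a choice, whereas the pair $(\pi_j,\Lambda_j)$ does not.

The plan of reducing both sides to tori, and comparing characters one orbit of roots at a time, is Wang's. Three things are added to it. First, we show that the Galois structure and the parity of the depth of a root determine the Moy--Prasad jumps that enter the comparison. For $\mathrm{GL}_2$ this parity already appears in \cite{Wan22}, following Blasco. Second, we derive a multiplicity formula for $\pi_j$ from Lusztig's identity for Green functions \cite{Lus90}. Its depth-zero sign character is taken to be trivial in \cite{Wan22}, but for ramified $E/F$ it need not be (\S\ref{ss:example}). With this character in place, Wang's conjecture holds (Theorem \ref{thm:comparison}). Third, we descend the base point of the packet to each relevant $F$-form of $T$, using the splitting cocycle of Langlands and Shelstad.

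Sections \ref{s:notation} and \ref{s:llc} fix notation and recall the packets. Section \ref{s:bc} describes the extensions of a parameter to $W_F$, and Section \ref{s:prasad} treats Prasad's character. The multiplicity formula is proved in Section \ref{s:hm}. Section \ref{s:proof} deduces the main results from the comparison of characters, which is proved in Section \ref{s:compare}.

\section{Notations and conventions}\label{s:notation}
\subsection{Notations}
Let $F$ be a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and residue field $k$. Let $\sigma$ generate $\Gal(E/F)$. For a finite extension $L/F$ we write $\Gamma_L,W_L,I_L,P_L$ for the Galois, Weil, inertia and wild inertia groups, and $O_L,\mathfrak p_L,k_L$ for the integers, maximal ideal and residue field. Since $p\ne2$, we have $P_E=P_F$. The character of $L^\times$ attached to a quadratic extension $L'/L$ is $\omega_{L'/L}$. The character of order two of a cyclic group $C$ of even order is $\sgn_C$. A bar over a unit denotes its residue class.

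All filtrations are indexed using the valuation $v$ of $\overline F$ with $v(\varpi)=1$. Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p_F$ but not on $O_F$, and put $\psi_L=\psi\circ\tr_{L/F}$.

If $\Gamma_L$ acts on a root system, $L_\alpha$ and $L_{\pm\alpha}$ denote the fixed fields of the stabilizers of $\alpha$ and $\{\pm\alpha\}$. The root $\alpha$ is \emph{asymmetric}, \emph{unramified} or \emph{ramified over $L$} according as $L_\alpha/L_{\pm\alpha}$ is trivial, unramified quadratic or ramified quadratic. In the last two cases it is \emph{symmetric}. It is ramified exactly when $-\alpha\in I_L\alpha$.

Let $S$ be a tame maximal torus of a reductive $F$-group with Lie algebra $\mathfrak g$, and let $x$ be a Galois-fixed point of its apartment. Then $x$ defines a Galois-invariant valuation $v_x$ on the root spaces. Put $H_\alpha=d\alpha^\vee(1)$. If $X\in\mathfrak g_\alpha$, $Y\in\mathfrak g_{-\alpha}$ and $[X,Y]=cH_\alpha$, then $v_x(X)+v_x(Y)=v(c)$. For $L\in\{F,E\}$, the set of jumps
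\[\ord^L(\alpha)=v_x(\mathfrak g_\alpha(L_\alpha)\smallsetminus0)\]
is a coset of $v(L_\alpha^\times)$. We have $\ord^F(\alpha)\subset\ord^E(\alpha)$ and $\ord^L(-\alpha)=-\ord^L(\alpha)$.

\begin{lemma}\label{lem:jump}
Suppose that $\tau\alpha=-\alpha$ for some $\tau\in\Gamma_F$, and let $0\neq X\in\mathfrak g_\alpha(F_\alpha)$. Then $[X,\tau X]=cH_\alpha$ with $c\in F_{\pm\alpha}^\times$. If $L_\alpha/F_{\pm\alpha}$ has ramification index $2$, then $\ord^L(\alpha)=v(L_\alpha^\times)$.
\end{lemma}
\begin{proof}
Both $[X,\tau X]$ and $H_\alpha$ are $F_\alpha$-rational and change sign under $\tau$. This proves the first claim. The second follows from $v_x(X)=v(c)/2$.
\end{proof}

We shall use the following standard fact on coprime actions, valid because $p$ is odd.
\begin{itemize}
\item[(C)] Let an involution act continuously and compatibly on a pro-$p$ group $U$ and on a profinite homogeneous space of $U$. Then it has a fixed point in that space, and the fixed points form one orbit under the fixed subgroup of $U$.
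\end{itemize}

\subsection{Assumptions on $p$}\label{ss:p}
We assume that $G$ splits over a tame extension, that $p$ is odd and not bad for $G$, and that $p$ divides neither $|\pi_0(Z_G)|$ nor $|\pi_1(G_{\mathrm{der}})|$. These are the hypotheses of \cite{Kal19b,Wan22}. For non-regular parameters we also assume, with \cite{Kal19c}, that $p$ does not divide the connection index of any simple factor. An odd prime that does not divide the order of the Weyl group satisfies all the conditions on $p$. We work in characteristic zero, as do \cite{HL12} and the Whittaker normalization in \cite{Wan22}.

\section{Local Langlands correspondence for supercuspidal parameters}\label{s:llc}
This section recalls constructions from \cite[\S5]{Kal19b}, \cite[\S4]{Kal19c} and \cite[\S4]{FKS23}. Fix a Borel pair $(B_0,T_0)$ of $G$ over $F$, with unipotent radical $N_0$, root system $\Phi$ and Weyl group $\Omega$. Let $\widehat T\subset\widehat G$ be the dual torus. Write $\gamma_G$ for the action of $\gamma\in\Gamma_F$ on $X^*(T_0)=X_*(\widehat T)$.

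\subsection{$L$-embeddings and $\chi$-data}\label{ss:chi}
Fix a torally wild supercuspidal parameter $\varphi:W_E\to{}^LG$, that is, a discrete parameter mapping $P_E$ into a torus. Then $\widehat M=C_{\widehat G}(\varphi(P_E))^\circ$ is a Levi subgroup and $\widehat C=C_{\widehat G}(\varphi(I_E))^\circ$ is a torus. The centralizer $C_{\widehat M}(\widehat C)$ is a maximal torus, and after conjugation we assume that it is $\widehat T$.

Conjugation by $\varphi$ defines an action $\gamma\mapsto\gamma_T=w_\gamma\gamma_G$ of $\Gamma_E$ on $X^*(T_0)$, with $w_\gamma\in\Omega$. It defines a tame $E$-torus $T$ with $T_{\overline F}=T_{0,\overline F}$. An \emph{admissible embedding} of $T$ is an $E$-rational map $T\to G_E$ of the form $\Ad(h)$ with $h\in G(\overline F)$. Its image is elliptic.

A set of \emph{$\chi$-data} is a $\Gamma_E$-equivariant family of characters $\chi_\alpha$ of $E_\alpha^\times$, with $\chi_{-\alpha}=\chi_\alpha^{-1}$, such that $\chi_\alpha$ extends $\omega_{E_\alpha/E_{\pm\alpha}}$ for symmetric $\alpha$. It gives an embedding ${}^Lj_\chi:{}^LT\to{}^LG$ extending the identity of $\widehat T$, well defined up to $\widehat T$-conjugacy \cite[\S2.6]{LS87}. Hence $\varphi={}^Lj_\chi\circ\varphi_\theta$ for a character $\theta$ of $T(E)$. Replacing $(\chi_\alpha)$ by other $\chi$-data $(\chi_\alpha\zeta_\alpha)$ replaces $\theta$ by $\theta\zeta^{-1}$, where
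\begin{equation}\label{zeta}
\zeta(t)=\prod_{\alpha\in\Phi/\Gamma_E}\zeta_\alpha(\delta_\alpha).
\end{equation}
Here $\delta_\alpha\in E_\alpha^\times$ is any $\Gamma_E$-equivariant family with $\delta_\alpha/\delta_{-\alpha}=\alpha(t)$. This is the character of \cite[\S4.6]{Kal19b}, written in the coordinates of \cite{Kal19a}. It is trivial on $T(E)_{0+}$ if all $\zeta_\alpha$ are tame. So $\theta|_{T(E)_{0+}}$ is the same for all tame $\chi$-data.

Using this restriction, put $\theta_\alpha=\theta\circ\Nm_{E_\alpha/E}\circ\alpha^\vee$ on $1+\mathfrak p_{E_\alpha}$. Let $r_\alpha$ be its depth, with $r_\alpha=0$ if it is trivial. The set $\Phi^0=\{\alpha:r_\alpha=0\}$ is dual to the root system of $\widehat M$, and contains no root that is ramified over $E$. For $r_\alpha>0$ define $a_\alpha\in E_\alpha^\times$, of valuation $-r_\alpha$, by
\[\theta_\alpha(1+X)=\psi_{E_\alpha}(a_\alpha X)\qquad(v(X)\ge r_\alpha).\]
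This determines $a_\alpha$ modulo $1+\mathfrak p_{E_\alpha}$. We take the unique representative having a prime-to-$p$ power in $\varpi^{\mathbb Z}$. Then $a_{-\alpha}=-a_\alpha$, and the family is $\Gamma_E$-equivariant.

From now on $\chi$ denotes the $\chi$-data of \cite[(4.7.2)]{Kal19b}, and $\theta$ the corresponding character. Thus $\chi_\alpha$ is trivial if $\alpha$ is asymmetric over $E$, and is the unramified quadratic character if $\alpha$ is unramified over $E$. If $\alpha$ is ramified over $E$, then $\chi_\alpha$ is the tame extension of $\omega_{E_\alpha/E_{\pm\alpha}}$ whose value at $2a_\alpha$ is the Langlands constant. By \cite[Lemma 1.5]{BH05}, this means that
\begin{equation}\label{gauss}
\chi_\alpha(2a_\alpha)=|l|^{-1/2}\sum_{y\in l^\times}\sgn_{l^\times}(y)\,\psi_{E_{\pm\alpha}}(y),\qquad l=k_{E_{\pm\alpha}}.
\end{equation}

\subsection{The representations $\pi_j$}\label{ss:pij}
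Let $j$ be an admissible embedding, and use it to regard $T$ as a subgroup of $G_E$. Let $x$ be the point of the reduced building attached to $T$. For $\alpha$ symmetric over $E$, the toral invariant is $f(\alpha)=\omega_{E_\alpha/E_{\pm\alpha}}([X,\tau X]/H_\alpha)$, where $0\ne X\in\mathfrak g_\alpha(E_\alpha)$, $\tau\in\Gamma_E$ and $\tau\alpha=-\alpha$. Kaletha's character of $T(E)$ is
\begin{equation}\label{kal}
\eK(t)=\prod_{\substack{\alpha\text{ asymmetric}\\0<r_\alpha/2\in\ord^E(\alpha)}}\sgn_{k_{E_\alpha}^\times}\overline{\alpha(t)}
\prod_{\substack{\alpha\text{ unramified}\\0<r_\alpha/2\in\ord^E(\alpha)}}\sgn_{k_{E_\alpha}^1}\overline{\alpha(t)}
\prod_{\substack{\alpha\text{ ramified}\\\overline{\alpha(t)}=-1}}f(\alpha).
\end{equation}
The types of roots are taken over $E$, the products run over $\Gamma_E\times\{\pm1\}$-orbits, and $k^1_{E_\alpha}$ is the kernel of the norm to $k_{E_{\pm\alpha}}^\times$.

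A Howe factorization \cite[\S3.6]{Kal19b} gives twisted Levi subgroups $T\subset G^0\subset\dots\subset G^d=G_E$ and characters $\phi_i$ of $G^i(E)$, trivial on the image of $G^i_{\mathrm{sc}}(E)$. The group $G^0$ has roots $\Phi^0$, and $T$ is maximally unramified in it. The roots of $G^{i+1}$ outside $G^i$ are those for which $r_\alpha$ is the depth of $\phi_i$. The character $\phi=\prod_i\phi_i|_{G^0(E)}$ agrees with $\theta$ on $T(E)_{0+}$. Put
\[\theta_{-1}=\theta\,\eK\,\phi^{-1}|_{T(E)},\qquad K=G^0(E)_x,\qquad K_+=G^0(E)_{x,0+},\qquad K_T=T(E)G^0(E)_{x,0}.\]
Let $\overline K_T$ and $\overline T$ be the images of $K_T$ and $T(E)$ in $K/K_+$.

Let $\sG$ be the connected reductive quotient of $G^0$ at $x$, regarded as a $k$-group by restriction of scalars, and let $\sT\subset\sG$ be the reduction of $T$. Then $\overline K_T=\overline T\,\sG(k)$ and $\overline T\cap\sG(k)=\sT(k)$. Call $s\in\overline K_T$ \emph{semisimple} if it acts on $\sG$ with order prime to $p$, and let $\sG_s$ be its connected centralizer. Every element of $\overline K_T$ is uniquely a commuting product $su$, with $s$ semisimple and $u\in\sG(k)$ unipotent. Write $e(\sH)=(-1)^{\mathrm{rank}_k\sH}$, and let $Q$ denote Green functions. The extended Deligne--Lusztig representation $\kappa$ of $\overline K_T$ attached to $\theta_{-1}$ has character
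\begin{equation}\label{dl}
\tr\kappa(su)=\frac{e(\sG)e(\sT)}{|\sG_s(k)|}\sum_{\substack{h\in\sG(k)\\h^{-1}sh\in\overline T}}\theta_{-1}(h^{-1}sh)\,Q^{\sG_s}_{h\sT h^{-1}}(u);
\end{equation}
see \cite[Theorem 4.2]{DL76}, \cite[\S3.4]{Kal19b} and \cite[\S3]{CO23}. It is cuspidal, but possibly reducible. The representation $\pi_j$ is obtained by applying Yu's construction \cite{Yu01}, additively, to the groups $G^i$, the characters $\phi_i$ and $\Ind_{K_T}^K\kappa$.

This is the normalization of \cite{Kal19b,Wan22}. In \cite{Kal19c,FKS23}, other $\chi$-data replace $\theta$ by $\theta\epsilon_\flat$ for a sign character $\epsilon_\flat$, and the construction is twisted by a quadratic character of $K$ that restricts to $\eK\epsilon_\flat$ on $T(E)$. A quadratic character is trivial on unipotent elements, so \eqref{dl} shows that the result is the same $\pi_j$.

\subsection{Langlands--Vogan bijection}\label{ss:lv}
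A Whittaker datum $\fw=(B_0,\psi_{N_0})$ of $G(E)$ has the form $\psi_{N_0}=\psi_E\circ\ell$, where $\ell:N_0\to\mathbb G_a$ is the sum of the simple root coordinates for an $E$-pinning $\{X_\alpha\}$. Let $n:\Omega\to G_{\mathrm{sc}}$ be the Tits section of this pinning. For $\alpha\in\Phi^0$ choose units $a_\alpha\in E_\alpha^\times$, equivariantly and with $a_{-\alpha}=-a_\alpha$. By \cite[\S2.3]{LS87},
\begin{equation}\label{ls}
\mathsf m(\gamma)=\prod_{\alpha>0,\ w_\gamma^{-1}\alpha<0}\alpha^\vee(a_\alpha)\cdot n(w_\gamma)
\end{equation}
is a cocycle of $\Gamma_E$ in $G_{\mathrm{sc}}$. By Kneser's theorem it equals $h^{-1}\gamma(h)$ for some $h$. The base point of the packet is $j_\fw=\Ad(h)$, the embedding with trivial splitting invariant. By \cite[(2.3.2)]{LS87}, its $G(E)$-class is unchanged when each symmetric $a_\alpha$ is multiplied by a norm from $E_\alpha$, and each asymmetric one by any element. So it does not depend on the chosen units.

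For $p$ large, $j_\fw$ is the only class for which $\pi_j$ has a $\fw$-generic constituent; see \cite[Lemma 6.2.2]{Kal19b} and \cite[\S4.4]{FKS23}. The description by Kostant sections used in \cite{Wan22} is equivalent to ours by \cite[Theorem 5.1]{Kot99}. Our proofs use only \eqref{ls}, so we need no further bound on $p$.

The group $A=\widehat T^{\Gamma_E}$ is normal of finite index in $S_\varphi$. If $j=\Ad(g)\circ j_\fw$, let $\inv(j)\in H^1(E,T)$ be the class of $j_\fw^{-1}(g^{-1}\gamma(g))$. Tate--Nakayama duality turns it into a character $\lambda_j$ of $\pi_0(A)$. Put
\[\Lambda_j=\Ind_A^{S_\varphi}\lambda_j.\]
The bijection of \cite{Kal19c} matches the constituents of $\pi_j$ with those of $\Lambda_j$, preserving multiplicities. This serves only to interpret Theorem \ref{thm:main}. If $\varphi$ is regular, then $S_\varphi=A$, and $\pi_j$ is irreducible with parameter $(\varphi,\lambda_j)$ \cite[\S5.3]{Kal19b}.

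\section{Base change of supercuspidal parameters}\label{s:bc}
\subsection{The group $G^{\op}$ and the $F$-forms of $T$}
Let $w_0\in\Omega$ be the longest element. The group $G^{\op}$ is the quasi-split $F$-form of $G$ on whose based root datum $\gamma$ acts by $\gamma_G$ for $\gamma\in\Gamma_E$, and by $-w_0\gamma_G$ otherwise. Base change is restriction of parameters to $W_E$.

Let $\cF$ be the finite set of extensions of $\gamma\mapsto\gamma_T$ to an action $\gamma\mapsto\gamma_S\in\Omega\gamma_G$ of $\Gamma_F$. We view an element of $\cF$ as an $F$-torus $S$ with $S_E=T$, and write $\gamma\alpha$ for $\gamma_S\alpha$. The twisted action
\[\gamma*\alpha=\gamma\alpha\quad(\gamma\in\Gamma_E),\qquad\gamma*\alpha=-\gamma\alpha\quad(\gamma\notin\Gamma_E)\]
on $X^*(T)$ defines a second $F$-form $S^{\op}$ of $T$. The map $S\mapsto S^{\op}$ is a bijection from $\cF$ to the analogous set for $G^{\op}$. The norm map of $S^{\op}$ gives an exact sequence
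\begin{equation}\label{tori}
1\to S\to\Res_{E/F}T\to S^{\op}\to1 .
\end{equation}
Let $F_{\alpha^{\op}}$ be the field of definition of $\alpha$ for the action $*$. Call $S$ \emph{relevant} if $\theta$ is trivial on $S(F)\cap T(E)_{0+}$.

\begin{lemma}\label{lem:equiv}
If $S$ is relevant, then $\theta\circ\sigma=\theta^{-1}$ on $T(E)_{0+}$. For all $\gamma\in\Gamma_F$ we have
\[r_{\gamma\alpha}=r_\alpha,\qquad \chi_{\gamma*\alpha}\circ\gamma=\chi_\alpha,\qquad a_{\gamma*\alpha}=\gamma(a_\alpha)\ \text{ if }r_\alpha>0.\]
\end{lemma}
\begin{proof}
For $t\in T(E)_{0+}$ we have $\theta(t\sigma(t))=1$, which is the first claim. It gives $\theta_{\gamma*\alpha}\circ\gamma=\theta_\alpha$. The data $r_\alpha$, $\chi_\alpha$, $a_\alpha$ are determined by $\theta_\alpha$, $E_\alpha/E_{\pm\alpha}$, $\psi$ and $\varpi$. So the rest follows by transport of structure.
\end{proof}

\subsection{Extensions of the parameter}
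Let $\cX$ be the set of $L$-homomorphisms $\tilde\varphi:W_F\to{}^LG^{\op}$ whose restriction to $W_E$ equals $\varphi$. The right side of \eqref{prasad} is a sum over $\cX/S_\varphi$. Each $\tilde\varphi(W_F)$ normalizes $\varphi(P_E)$ and $\varphi(I_E)$, hence also $\widehat T$. Its action on $\widehat T$ is that of $S^{\op}$ for a unique $S\in\cF$. This gives an $A$-stable partition $\cX=\bigsqcup_S\cX_S$. Put
\[\cF(\varphi)=\{S\in\cF:\cX_S\neq\emptyset\},\qquad h(S)=|H^1(\Gal(E/F),S(E))|.\]

For $S\in\cF$ choose tame $\chi$-data $\chi^{\op}$ for $S^{\op}$ over $F$, and put $\chi_{\BC,\alpha}=\chi^{\op}_\alpha\circ\Nm_{E_\alpha/F_{\alpha^{\op}}}$. The restriction of ${}^Lj_{\chi^{\op}}$ to $\widehat T\rtimes W_E$ is ${}^Lj_{\chi_\BC}$; see \cite[Proposition 5.15]{Kal19a} or \cite{Sch24}, as used in \cite[\S4]{Wan22}. Let $\zeta_S$ be the character \eqref{zeta} attached to $\chi_\BC/\chi$. For regular $\varphi$, the next result is essentially in \cite[\S7]{Wan22}.

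\begin{proposition}\label{prop:ext}
We have $S\in\cF(\varphi)$ if and only if $\theta=\zeta_S$ on $S(F)$. In that case $S$ is relevant, and $\cX_S$ consists of $h(S)$ orbits of $A$, each with stabilizer $(\widehat{S^{\op}})^{\Gamma_F}$.
\end{proposition}
\begin{proof}
Write $\varphi={}^Lj_{\chi^{\op}}\circ c_E$ with $c_E\in Z^1(W_E,\widehat T)$. The class of $c_E$ corresponds to $\theta\zeta_S^{-1}$. The elements of $\cX_S$ are the maps ${}^Lj_{\chi^{\op}}\circ c$, where $c\in Z^1(W_F,\widehat{S^{\op}})$ extends $c_E$, and $A$ acts by coboundaries. This gives the stabilizers. It also identifies $\cX_S/A$ with the set of classes in $H^1(W_F,\widehat{S^{\op}})$ that restrict to $[c_E]$.

By the correspondence for tori, these classes are the characters of $S^{\op}(F)$ whose composite with the norm is $\theta\zeta_S^{-1}$. By \eqref{tori}, the norm $T(E)\to S^{\op}(F)$ has kernel $S(F)$ and open image of index $h(S)$. This gives the criterion and the count. Relevance follows because $\zeta_S$ is trivial on $T(E)_{0+}$.
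\end{proof}

\begin{lemma}\label{lem:noimag}
If $S\in\cF(\varphi)$, then $\gamma*\alpha\ne-\alpha$ for all $\gamma\in I_F$ and $\alpha\in\Phi^0$.
\end{lemma}
\begin{proof}
Take $\tilde\varphi\in\cX_S$. Since $P_F=P_E$, the group $\tilde\varphi(I_F)$ acts on $\widehat M$ through a finite cyclic group. The identity component $\widehat C'$ of the fixed subgroup lies in $\widehat C$, so it is a subtorus of $\widehat T$. For a semisimple automorphism of a connected reductive group, the centralizer of a maximal torus of the fixed subgroup is a maximal torus \cite[Theorem 1.1.A]{KS99}. Hence no root of $\widehat M$ is trivial on $\widehat C'$. A root sent to its negative by an element of $I_F$ would be trivial there.
\end{proof}

\section{Prasad's character for Galois pairs}\label{s:prasad}
Let $\cZ=\{z\in G(E):z\sigma(z)=1\}$, on which $G(E)$ acts by $g\cdot z=gz\sigma(g)^{-1}$. Its orbits $\cZ_\beta$ are indexed by $\beta\in H^1(\Gal(E/F),G(E))\subset H^1(F,G)$. The involution $\sigma_z=\Ad(z)\circ\sigma$ defines an $F$-form $G_z$ of $G_E$, and $G_z(F)$ is the stabilizer of $z$. For a subgroup $U\subset G(E)$ put $U_z=U\cap G_z(F)$.

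The half sum $\rho$ of a set of positive roots restricts to a homomorphism $Z(G_{\mathrm{sc}})\to\mu_2$ that does not depend on the set chosen. Prasad's character is the composite
\[\omega_z:G_z(F)\to G_{z,\mathrm{ad}}(F)\to H^1(F,Z(G_{\mathrm{sc}}))\xrightarrow{\ \rho\ }H^1(F,\mu_2)=F^\times/F^{\times2}\xrightarrow{\omega_{E/F}}\{\pm1\}.\]
This is dual to the description through $Z(\widehat G)$ in \cite{Pra15,Wan22}. The characters $\omega_z$ are compatible with the action of $G(E)$, and $\omega_\beta$ means $\omega_z$ for $z\in\cZ_\beta$.

Let $S$ be a maximal torus of $G_z$ and let $t\in S(F)$. By Hilbert's Theorem 90 there is a family with
\begin{equation}\label{delta}
\delta_\alpha\in F_\alpha^\times,\qquad\delta_{\gamma\alpha}=\gamma(\delta_\alpha)\quad(\gamma\in\Gamma_F),\qquad\delta_\alpha/\delta_{-\alpha}=\alpha(t).
\end{equation}
The following is a form of the factorization in \cite[\S5.3]{Wan22}.

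\begin{lemma}\label{lem:omega}
We have $\omega_z(t)=\omega_{E/F}\bigl(\prod_{\alpha\in\Phi}\delta_\alpha\bigr)$.
\end{lemma}
\begin{proof}
Lift the adjoint image of $t$ to $\tilde t\in S_{\mathrm{sc}}(\overline F)$. Choose positive roots and put $y=\rho(\tilde t)\prod_{\alpha<0}\delta_\alpha$. By \eqref{delta}, $y$ does not depend on the choice of positive roots, and $y^2=\prod_{\Phi}\delta_\alpha$. The independence gives $\gamma(y)/y=\rho(\tilde t^{-1}\gamma(\tilde t))$ for $\gamma\in\Gamma_F$. So the image of $t$ in $F^\times/F^{\times2}$ is the class of $y^2$.
\end{proof}

\section{A Hakim--Murnaghan formula for $\pi_j$}\label{s:hm}
Fix $j$ and keep the notation of \S\ref{ss:pij}.

\subsection{$z$-extension and reduction to depth zero}
Let $\cZ^0_\beta$ be the set of $z\in\cZ_\beta$ such that $\sigma_z$ preserves $G^0$ and $x$, and $\phi$ is trivial on $K_{+,z}$. For such $z$, the involution $\sigma_z$ preserves every $G^i$ \cite[\S1.1]{HL12}. It therefore acts on Yu's symplectic $\mathbb F_p$-spaces $W_i=J^{i+1}/J^{i+1}_+$. Put
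\[\eta_z(g)=\prod_{i=0}^{d-1}\sgn_{\mathbb F_p^\times}\det\bigl(\Ad(g)\mid W_i^{\sigma_z}\bigr),\qquad g\in K_z.\]

\begin{proposition}\label{prop:hm}
Let $\pi$ be constructed from a generic cuspidal datum $((G^i),x,\varrho,(\phi_i))$. Then
\[m_\beta(\pi)=\sum_{z\in K\backslash\cZ^0_\beta}\dim\Hom_{K_z}(\varrho\otimes\phi,\eta_z\omega_z).\]
\end{proposition}
\begin{proof}
With the trivial character in place of Prasad's on both sides, this is \cite[Theorem 5.26]{HM08} for the restriction of scalars of $G_E$, in the corrected form of \cite[\S\S1.1, 3.1]{HL12}. The sum there runs over $K$-orbits of involutions, and the weight of an orbit is the number of $K$-orbits in $\cZ_\beta$ above it. Hypothesis $C(\vec G)$ of \cite{HM08} holds by \cite[\S3.5]{Kal19b}. The condition on $\phi$ may be omitted from the index set, since the summand vanishes when it fails.

To insert the character we follow \cite[\S6]{Wan22}. Take a tame $z$-extension $\widetilde G\to G_\beta$ over $F$, and put $D=\widetilde G/\widetilde G_{\mathrm{der}}$. The pull-back of $\omega_\beta$ is trivial on $\widetilde G_{\mathrm{der}}(F)$, so it comes from a quadratic character of $D(F)$. That character is trivial on the pro-$p$ group $D(F)\cap D(E)_{0+}$, so it extends to $D(E)/D(E)_{0+}$. We obtain an extension $\tilde\omega$ of $\omega_\beta$ to $\widetilde G(E)$ that is trivial on $\widetilde G(E)_{x,0+}$.

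The representation $\pi\otimes\tilde\omega^{-1}$ of $\widetilde G(E)$ comes from the pulled-back datum, with $\varrho$ replaced by $\varrho\otimes\tilde\omega^{-1}$. Apply the untwisted formula to it. Let $\widetilde K$ be the preimage of $K$. Since $\widetilde G\to G_\beta$ is surjective on $E$-points and on $F$-points, the $\widetilde K$-orbits in $\widetilde G(E)/\widetilde G(F)$ correspond to the $K$-orbits in $\cZ_\beta$, and stabilizers map onto stabilizers. This gives the stated sum.
\end{proof}

\subsection{Reduction to the torus}
Suppose that $z\in\cZ$ and $\sigma_z(T)=T$. Then $T$ descends to a maximal torus $S_z\in\cF$ of $G_z$, and $\sigma_z$ fixes $x$. If $S_z$ is relevant, define two quadratic characters of $S_z(F)$ by
\begin{equation}\label{epm}
\epsilon^+(t)=\prod_{\substack{\alpha\in\Phi/\Gamma_F\\0<r_\alpha/2\in\ord^F(\alpha)}}\sgn_{k_{F_\alpha}^\times}\overline{\alpha(t)},\qquad
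\epsilon^-(t)=\prod_{\substack{\alpha\in\Phi^0/\Gamma_E\\\alpha\text{ ramified over }F}}\overline{\alpha(t)}.
\end{equation}
In the second product $\alpha(t)$ has norm one in a ramified quadratic extension, so $\overline{\alpha(t)}=\pm1$, and we view it as a complex sign. That product is over $\Gamma_E$-orbits. Put $\epsilon_{\mathrm{HM}}=\epsilon^+\epsilon^-$.

We use two facts about a connected reductive $k$-group $\sH$ with a maximal $k$-torus $\mathsf S$. Write ${}^g\mathsf S=g\mathsf Sg^{-1}$. The first is Lusztig's identity \cite[Theorem 3.4]{Lus90}: for a $k$-automorphism $\vartheta$ with $\vartheta^2=1$,
\begin{equation}\label{lusztig}
\sum_{\substack{u\in\sH(k)^\vartheta\\\text{unipotent}}}Q^\sH_{\mathsf S}(u)=\frac{e(\mathsf S)}{|\mathsf S(k)|}\sum_{\substack{g\in\sH(k)\\\vartheta({}^g\mathsf S)={}^g\mathsf S}}e\bigl(C_\sH(({}^g\mathsf S)^{\vartheta,\circ})\bigr).
\end{equation}
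The second is
\begin{equation}\label{rank}
e(\sH)e(\mathsf S)=(-1)^{\#\{\text{Frobenius orbits of roots of }(\sH,\mathsf S)\}}.
\end{equation}
Indeed, the left side is the sign of the relative position of a Borel subgroup containing $\mathsf S$ and its Frobenius translate. So it records the parity of the number of positive roots that Frobenius makes negative. Two distinct orbits $O$ and $-O$ contain equally many such roots, and an orbit with $O=-O$ contains an odd number.

Formulas of the following shape for regular representations appear in \cite{Hak18,Zha20}. The averaging in Step 2 follows \cite{Lus90,HL12}.

\begin{theorem}\label{thm:mult}
We have $m_\beta(\pi_j)=\sum_ze_z$. The sum runs over the $T(E)$-orbits of those $z\in\cZ_\beta$ for which $\sigma_z(T)=T$, the torus $S_z$ is relevant, and
\begin{equation}\label{cond}
\theta=\eK\,\epsilon_{\mathrm{HM}}\,\omega_z\quad\text{on }S_z(F).
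\end{equation}
Each $e_z$ is a sign, and $e_z=1$ if no element of $I_F\smallsetminus I_E$ fixes a root in $\Phi^0$.
\end{theorem}
\begin{proof}
The characters $\eK$, $\epsilon_{\mathrm{HM}}$, $\eta_z$ and $\omega_z$ are trivial on $Z_G(F)$. If $\theta$ is not, both sides vanish. So assume that it is, and let $\overline Z$ be the image of $Z_G(F)$ in $\overline T$.

\emph{Step 1: Mackey theory.} For $z\in\cZ^0_\beta$ let $\nu_z=\phi\,\eta_z\omega_z$, a character of $K_z/K_{+,z}$. Proposition \ref{prop:hm} is additive in $\varrho$. Applying it to $\Ind_{K_T}^K\kappa$ and using Mackey's formula, we get
\[m_\beta(\pi_j)=\sum_{z\in K_T\backslash\cZ^0_\beta}d_z,\qquad d_z=\dim\Hom_{K_{T,z}}(\kappa\otimes\nu_z,1).\]
Let $\vartheta=\vartheta_z$ be the automorphism of $K/K_+$, and of the $k$-group $\sG$, induced by $\sigma_z$. By (C), the image of $K_{T,z}$ in $\overline K_T$ is the group $\overline K_T^\vartheta$ of all $\vartheta$-fixed elements. It is finite modulo $\overline Z$. By uniqueness, both factors of an element $su\in\overline K_T^\vartheta$ are $\vartheta$-fixed.

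We claim that $\nu_z(u)=1$ for unipotent $u\in\sG(k)^\vartheta$. For $g\in K_+$, the class of $g\sigma_z(g)$ in the abelianization of $K_+$ is fixed, so by (C) it lifts to $K_{+,z}$. Hence $\phi\cdot(\phi\circ\sigma_z)$ is trivial on $K_+$. It is also trivial on the image of $G^0_{\mathrm{sc}}(E)$, which contains a lift of $u$. On $K_z$ it equals $\nu_z^2$, so $\nu_z(u)^2=1$. The claim follows because $u$ has odd order.

\emph{Step 2: averaging.} The number $d_z$ is the average of $\nu_z\tr\kappa$ over $\overline K_T^\vartheta/\overline Z$. Insert \eqref{dl}. For fixed $s$, the factor $u$ runs over the unipotent elements of $\sG_s(k)^\vartheta$, so \eqref{lusztig} applies to $(\sG_s,{}^h\sT)$. The resulting summand depends on $g\in\sG_s(k)$ and $h$ only through $gh$. Summing over $g$ therefore cancels $|\sG_s(k)|$, and we find
\[d_z=\frac1{|\overline K_T^\vartheta/\overline Z|\,|\sT(k)|}\sum_{\substack{h\in\sG(k)\\\vartheta({}^h\sT)={}^h\sT}}\ \sum_{s\in({}^h\overline T)^\vartheta/\overline Z}\nu_z(s)\,\theta_{-1}(h^{-1}sh)\,e(\sG)\,e\bigl(C_{\sG_s}(({}^h\sT)^{\vartheta,\circ})\bigr).\]
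We have $\sG(k)/\sT(k)=\overline K_T/\overline T$, and the stabilizer of $h\overline T$ in $\overline K_T^\vartheta$ is $({}^h\overline T)^\vartheta$. So $d_z$ is a sum over double cosets $\overline K_T^\vartheta h\overline T$ of averages over $s$. The map $h\mapsto h^{-1}\cdot z$ identifies the double cosets with the $T(E)K_+$-orbits in $K_T\cdot z$. Hence
\begin{equation}\label{average}
m_\beta(\pi_j)=\sum_{\substack{z\in T(E)K_+\backslash\cZ^0_\beta\\\vartheta_z(\sT)=\sT}}\frac1{|\overline T^{\vartheta}/\overline Z|}\sum_{s\in\overline T^{\vartheta}/\overline Z}(\theta\,\eK\,\eta_z\omega_z)(s)\,e(\sG)\,e\bigl(C_{\sG_s}(\sT^{\vartheta,\circ})\bigr).
\end{equation}

\emph{Step 3: the index set.} The maximally unramified elliptic maximal tori of $G^0$ with point $x$ and reduction $\sT$ form one $K_+$-orbit \cite[Lemma 3.4.5]{Kal19b}. An element of $K_+$ that normalizes $T$ acts trivially on $\sT$. It then centralizes the maximal unramified subtorus of $T$, and so lies in $T(E)$.

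If $\vartheta_z(\sT)=\sT$, then $\sigma_z$ acts on this orbit of tori, with a fixed point by (C). So each index in \eqref{average} has a representative $z$ with $\sigma_z(T)=T$. Suppose that $g\cdot z$ is another one, with $g\in K_+$. Then $g^{-1}Tg$ is $\sigma_z$-stable, so by (C) it equals $g'Tg'^{-1}$ for some $g'\in K_{+,z}$. Thus $gg'\in T(E)$ and $g\cdot z=gg'\cdot z$. The representative is therefore unique up to $T(E)$.

Now let $z\in\cZ_\beta$ satisfy $\sigma_z(T)=T$. If $z\in\cZ_\beta^0$, then $S_z$ is relevant, because $\phi=\theta$ on $T(E)_{0+}$. Conversely, let $S_z$ be relevant. By Lemma \ref{lem:equiv}, $\sigma_z$ preserves $G^0$, and $\phi\cdot(\phi\circ\sigma_z)$ is trivial on $T(E)_{0+}$. That character is also trivial on the image of $G^0_{\mathrm{sc}}(E)$. Each Moy--Prasad quotient of $K_+$ is the sum of a part coming from $T$ and a part coming from root spaces, so the character is trivial on $K_+$. Thus $\phi^2$, and hence $\phi$, is trivial on the pro-$p$ group $K_{+,z}$, and $z\in\cZ^0_\beta$.

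So \eqref{average} is a sum over the $T(E)$-orbits of those $z$ with $\sigma_z(T)=T$ and $S_z$ relevant. For these, $S_z(F)$ maps onto $\overline T^\vartheta$ by (C).

\emph{Step 4: the signs.} The Moy--Prasad isomorphism and tame descent give
\[\bigoplus_iW_i^{\sigma_z}\cong\bigoplus_{\alpha\in(\Phi\smallsetminus\Phi^0)/\Gamma_F}\mathfrak g_\alpha(F_\alpha)_{x,r_\alpha/2}\big/\mathfrak g_\alpha(F_\alpha)_{x,r_\alpha/2+}.\]
A nonzero summand is a $k_{F_\alpha}$-line on which $t$ acts by $\overline{\alpha(t)}$. Hence $\eta_z=\epsilon^+$ on $S_z(F)$.

Let $\mathsf M=C_\sG(\sT^{\vartheta,\circ})$ and put $e_z=e(\sG)e(\mathsf M)$. The roots of $\mathsf M$ are the roots $b$ of $(\sG,\sT)$ with $\vartheta b=-b$. By \eqref{rank},
\[e(\sG)\,e\bigl(C_{\sG_s}(\sT^{\vartheta,\circ})\bigr)=e_z(-1)^{N(s)},\]
where $N(s)$ is the number of Frobenius orbits of such $b$ with $b(s)\ne1$. We show that $(-1)^{N(s)}=\epsilon^-(s)$.

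If $E/F$ is unramified, $\vartheta$ exchanges the two geometric factors of the restriction of scalars $\sG$, so no root has $\vartheta b=\pm b$. Also $I_F=I_E$, so the product defining $\epsilon^-$ is empty.

If $E/F$ is ramified, the roots $b$ correspond to the $I_E$-orbits of those $\alpha\in\Phi^0$ with $0\in\ord^E(\alpha)$. Under this correspondence $b(s)=\overline{\alpha(s)}$, Frobenius orbits become $\Gamma_E$-orbits, and $\vartheta$ acts as any element of $I_F\smallsetminus I_E$. Since $-\alpha\notin I_E\alpha$, we have $\vartheta b=-b$ exactly when $\alpha$ is ramified over $F$. Every $\alpha\in\Phi^0$ that is ramified over $F$ has $0\in\ord^F(\alpha)\subset\ord^E(\alpha)$, by Lemma \ref{lem:jump}. So again $(-1)^{N(s)}=\epsilon^-(s)$.

The term of $z$ in \eqref{average} is therefore $e_z$ if \eqref{cond} holds, and zero otherwise.

Finally, suppose that no element of $I_F\smallsetminus I_E$ fixes a root in $\Phi^0$. Then no $b$ has $\vartheta b=b$. So the Klein four-group generated by $-1$ and $\vartheta$ acts freely on the roots outside $\mathsf M$, commuting with Frobenius. The stabilizer of a Frobenius orbit commutes with a cyclic permutation of that orbit, so it is cyclic and has even index. The number of Frobenius orbits outside $\mathsf M$ is thus even, and $e_z=1$ by \eqref{rank}; compare \cite[\S10]{Lus90}.
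\end{proof}

\subsection{The index set in terms of Galois cohomology}
The next lemma is a cocycle version of the description in \cite[\S6]{Wan22}. Write $\res:H^1(F,S)\to H^1(E,T)$ for restriction.

\begin{lemma}\label{lem:index}
Let $S\in\cF$, and let $i:S\to G$ be an $F$-embedding with $i_E$ in the $G(E)$-class of $j_\fw$. The $T(E)$-orbits of those $z\in\cZ_\beta$ with $\sigma_z(T)=T$ and $S_z=S$ are in bijection with
\[\{c\in H^1(F,S):\res(c)=\inv(j),\ i_*(c)=\beta\}.\]
\end{lemma}
\begin{proof}
Write $j=\Ad(g)\circ i$. View $z\in\cZ$ as a cocycle $(z_\gamma)$ of $\Gamma_F$ that is trivial on $\Gamma_E$. Then $z\mapsto c_\gamma=g^{-1}z_\gamma\gamma(g)$ is a bijection onto the cocycles of $\Gamma_F$ in $G$ whose restriction to $\Gamma_E$ is $g^{-1}\gamma(g)$. It preserves classes in $H^1(F,G)$.

The map $j:S\to G_z$ is $F$-rational exactly when every $c_\gamma$ centralizes $i(S)$, that is, lies in $i(S)$. The action of $T(E)$ on $z$ becomes its action on $c$ by coboundaries. Every class in $\res^{-1}(\inv(j))$ has a representative with the prescribed restriction to $\Gamma_E$, and it is unique up to this action.
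\end{proof}

\section{Proof of the main theorems from the comparison of characters}\label{s:proof}
The following is Wang's Character Comparison Conjecture \cite[\S7]{Wan22}, for the tori that occur in the distinction problem and with the depth-zero factor \eqref{epm}. Its proof, in Section \ref{s:compare}, does not use the present section.

\begin{theorem}\label{thm:comparison}
Suppose that $\sigma_z(T)=T$ and that $S=S_z$ is relevant. Then
\[\eK\cdot\epsilon_{\mathrm{HM}}\cdot\omega_z=\zeta_S\quad\text{on }S(F).\]
\end{theorem}

\subsection{The base point}
From now on $\fw$ satisfies Prasad's condition $\psi_{N_0}|_{N_0(F)}=1$. Wang \cite[\S7.2]{Wan22} obtains a statement like the following from Kostant sections.

\begin{proposition}\label{prop:base}
For every $S\in\cF(\varphi)$ there is an $F$-embedding $i_S:S\to G$ whose base change to $E$ lies in the $G(E)$-class of $j_\fw$.
\end{proposition}
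\begin{proof}
Choose $\varkappa\in E^\times$ of trace zero. By Prasad's condition, $\psi$ is trivial on the $F$-subspace $\tr_{E/F}\ell(N_0(F))$ of $F$, so this subspace is zero. Hence $\varkappa\ell$ is defined over $F$, and $\{\varkappa^{-1}X_\alpha\}$ is an $F$-pinning. Let $n'$ be its Tits section. Conjugating by $\rho^\vee(\varkappa)$, where $\rho^\vee$ is the half sum of the positive coroots, gives
\[n(w)=\prod_{\alpha>0,\ w^{-1}\alpha<0}\alpha^\vee(\varkappa)\cdot n'(w).\]

By Lemma \ref{lem:noimag}, no root of $\Phi^0$ is ramified over $F$ for the action $*$. So we may choose the units $a_\alpha$, $\alpha\in\Phi^0$, with $a_{\gamma*\alpha}=\gamma(a_\alpha)$ for all $\gamma\in\Gamma_F$. By Lemma \ref{lem:equiv} the same relation holds for the other roots. Then $a'_\alpha=\varkappa a_\alpha$ satisfies $a'_{-\alpha}=-a'_\alpha$ and $a'_{\gamma\alpha}=\gamma(a'_\alpha)$ for all $\gamma\in\Gamma_F$.

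Formula \eqref{ls} for $S$, $a'$ and $n'$ therefore defines a cocycle of $\Gamma_F$ in $G_{\mathrm{sc}}$. By the displayed relation, its restriction to $\Gamma_E$ is $\mathsf m$. Write it as $h^{-1}\gamma(h)$, using Kneser's theorem over $F$, and take $i_S=\Ad(h)$.
\end{proof}

\subsection{The two sides of Prasad's formula}
\begin{theorem}\label{thm:main}
Let $E/F$ be any quadratic extension, let $\varphi$ be a torally wild supercuspidal parameter of $G(E)$, and let $j$ be an admissible embedding. For every $\beta$,
\begin{equation}\label{each}
m_\beta(\pi_j)=\sum_{S\in\cF(\varphi)}\#\{c\in H^1(F,S):\res(c)=\inv(j),\ i_{S*}(c)=\beta\}.
\end{equation}
Moreover,
\begin{equation}\label{total}
\sum_\beta m_\beta(\pi_j)=\sum_{\substack{S\in\cF(\varphi)\\\inv(j)\in\res H^1(F,S)}}h(S)=\sum_{\tilde\varphi\in\cX/S_\varphi}\dim\Hom_{S_{\tilde\varphi}}(1,\Lambda_j).
\end{equation}
\end{theorem}
\begin{proof}
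By Theorem \ref{thm:comparison} and Proposition \ref{prop:ext}, an element $z$ with $\sigma_z(T)=T$ contributes to Theorem \ref{thm:mult} exactly when $S_z\in\cF(\varphi)$. For $\gamma\notin\Gamma_E$, the equality $\gamma\alpha=\alpha$ means $\gamma*\alpha=-\alpha$. So Lemma \ref{lem:noimag} gives $e_z=1$ for every contributing $z$. Lemma \ref{lem:index} and Proposition \ref{prop:base} now give \eqref{each}.

If $\res(c)=\inv(j)$, then $i_{S*}(c)$ becomes trivial over $E$, so it is one of the classes $\beta$. The kernel of $\res$ has order $h(S)$. Summing \eqref{each} over $\beta$ gives the first equality in \eqref{total}.

By Mackey's formula, $\dim\Hom_{S_{\tilde\varphi}}(1,\Lambda_j)$ counts the $A$-orbits in $S_\varphi\cdot\tilde\varphi$ on whose stabilizer $\lambda_j$ is trivial. By Proposition \ref{prop:ext}, the last sum in \eqref{total} is therefore the sum of $h(S)$ over those $S\in\cF(\varphi)$ for which $\lambda_j$ is trivial on $(\widehat{S^{\op}})^{\Gamma_F}$. By functoriality of Tate--Nakayama duality, this condition says that the norm map $H^1(E,T)\to H^1(F,S^{\op})$ kills $\inv(j)$. By \eqref{tori}, this happens exactly when $\inv(j)\in\res H^1(F,S)$.
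\end{proof}

\begin{corollary}\label{cor:regular}
If $\varphi$ is regular, then \eqref{prasad} holds for every member of its $L$-packet on $G(E)$. The set $\cF(\varphi)$ has at most one element $S$, and both sides of \eqref{prasad} are either $0$ or $h(S)$.
\end{corollary}
\begin{proof}
The members are the $\pi_j$, and $\Lambda_j=\lambda_j$. For $\tilde\varphi,\tilde\varphi'\in\cX$ and $w\in W_F$, the element $\tilde\varphi'(w)\tilde\varphi(w)^{-1}$ centralizes $\varphi$. It thus lies in $S_\varphi=A\subset\widehat T$. So $\tilde\varphi$ and $\tilde\varphi'$ act on $\widehat T$ in the same way.
\end{proof}

The uniqueness of $S$ answers, for regular parameters, a question left open in \cite[\S7.2]{Wan22}.

\begin{corollary}\label{cor:packet}
For a torally wild supercuspidal parameter $\varphi$ of $G(E)$, the following are equivalent.
\begin{enumerate}
\item The parameter $\varphi$ is a base change from $G^{\op}(F)$.
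\item Some member $\pi$ of its $L$-packet has $m_1(\pi)\neq0$.
\item Some member $\pi$ of its $L$-packet has $m_\beta(\pi)\neq0$ for some $\beta$.
\end{enumerate}
If $p$ is odd and does not divide $|\Omega|$, this applies to every discrete parameter $W_E\to{}^LG$.
\end{corollary}
\begin{proof}
The first condition says that $\cF(\varphi)\neq\emptyset$. If it holds, the class $c=1$ contributes to \eqref{each} for $j=j_\fw$ and $\beta=1$. If it fails, \eqref{each} vanishes for all $j$ and $\beta$.
\end{proof}

\section{Comparison of the four characters}\label{s:compare}
We now prove Theorem \ref{thm:comparison}. Fix $t\in S(F)$ and a family $(\delta_\alpha)$ as in \eqref{delta}. Let $\cO$ be an orbit of $\Gamma_F\times\{\pm1\}$ in $\Phi$. For $\chi$-data $\xi$ over $E$ put
\[\xi[\cO]=\prod_{\alpha\in\cO/\Gamma_E}\xi_\alpha(\delta_\alpha).\]
Write $\eK[\cO]$ and $\epsilon^\pm[\cO]$ for the parts of \eqref{kal} and \eqref{epm} indexed by roots in $\cO$. We shall prove
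\begin{align}
\chi_\BC[\cO]&=\omega_{E/F}\Bigl(\prod_{\alpha\in\cO}\delta_\alpha\Bigr),\label{idA}\\
\chi[\cO]&=\eK[\cO]\,\epsilon^+[\cO]\,\epsilon^-[\cO].\label{idB}
\end{align}
By \eqref{zeta}, $\zeta_S(t)=\prod_\cO\chi_\BC[\cO]/\chi[\cO]$. So these two identities of signs, together with Lemma \ref{lem:omega}, give the theorem.

Fix $\alpha\in\cO$ and put
\[F_0=F_{\pm\alpha},\qquad F_1=F_\alpha,\qquad F_2=F_{\alpha^{\op}},\qquad F_3=E_{\pm\alpha}=EF_0.\]
The fields $F_1,F_2,F_3$ correspond to three characters of $\Gamma_{F_0}$, of order at most two, whose product is trivial. Their compositum is $E_\alpha$. This biquadratic picture is taken from \cite[\S8.4]{Wan22}. There are four types of orbit.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
Type&Fields&The orbit $\cO$ over $E$\\\hline
I&$F_3=F_0$, \ $F_1=F_2=E_\alpha$&two orbits of $\Gamma_E\times\{\pm1\}$\\
II&$F_1=F_0$, \ $F_2=F_3=E_\alpha\ne F_0$&$\Gamma_E\alpha\sqcup-\Gamma_E\alpha$\\
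III&$F_2=F_0$, \ $F_1=F_3=E_\alpha\ne F_0$&$\Gamma_E\alpha\sqcup-\Gamma_E\alpha$\\
IV&$E_\alpha/F_0$ biquadratic&$\Gamma_E\alpha$\\\hline
\end{tabular}
\end{center}

In type I, any $\gamma\notin\Gamma_E$ exchanges the two halves of $\cO$. Both $\chi_\BC$ and $\chi$ are equivariant for $*$, the latter by Lemma \ref{lem:equiv}. So for $\xi$ equal to either of them, $\xi_{\gamma\alpha'}(\delta_{\gamma\alpha'})=\xi_{\alpha'}(\delta_{\alpha'})^{-1}$ for every root $\alpha'$. Hence
\begin{equation}\label{typeI}
\chi_\BC[\cO]=\chi[\cO]=1\quad\text{in type I}.
\end{equation}

\subsection{Prasad's character}
\begin{proof}[Proof of \eqref{idA}]
In types I and III we have $E\subset F_1$, so $\prod_\cO\delta_{\alpha'}$ is a norm from $E$ and the right side is $1$. The left side is $1$ in type I by \eqref{typeI}. In type III it is $\chi^{\op}_\alpha(\Nm_{F_1/F_0}\alpha(t))=1$.

In the other two types we use $\omega_{F_3/F_0}=\omega_{E/F}\circ\Nm_{F_0/F}$. In type II, both $\delta_{\pm\alpha}$ lie in $F_0^\times$. So the left side is
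\[\chi^{\op}_\alpha(\delta_\alpha/\delta_{-\alpha})=\omega_{F_3/F_0}(\delta_\alpha\delta_{-\alpha}),\]
which is the right side. In type IV, put $y=\Nm_{E_\alpha/F_2}\delta_\alpha=\Nm_{F_1/F_0}\delta_\alpha$. The left side is $\omega_{F_2/F_0}(y)$ and the right side is $\omega_{F_3/F_0}(y)$. Their product is $\omega_{F_1/F_0}(y)=1$.
\end{proof}

\subsection{The characters of Kaletha and Hakim--Murnaghan}
\begin{proof}[Proof of \eqref{idB}]
Rescale $v$, and with it all depths and jumps, so that $v(E_\alpha^\times)=\mathbb Z$. Put $r=r_\alpha\in\mathbb Z$. If $r>0$, Lemma \ref{lem:equiv} shows that
\begin{equation}\label{parity}
a_\alpha\in F_2,\qquad v(a_\alpha)=-r,\qquad\tr_{F_2/F_0}a_\alpha=0\ \text{ if }F_2\neq F_0.
\end{equation}
A nonzero element of trace zero in a ramified quadratic extension has odd valuation there. So $r$ is odd whenever $r>0$ and $F_2/F_0$ is ramified. Also, since $r\in\mathbb Z$, we have $r/2\in\ord^E(\alpha)$ if and only if $r/2\in\ord^E(-\alpha)$.

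\smallskip\noindent\emph{Type I.} The torus $S\subset G_z$, the point $x$ and the element $t$ are defined over $F$. So the two halves of $\cO$ contribute equal signs to $\eK$, and $\eK[\cO]=1$. A root of $\cO$ has the same type over $E$ and over $F$, so $\epsilon^-[\cO]=1$. By \eqref{typeI}, it remains to show that $\epsilon^+[\cO]=1$ when $r>0$.

If $\alpha$ is asymmetric, then $\alpha$ and $-\alpha$ either both contribute, with equal signs, or neither does. If $\alpha$ is unramified, then $\overline{\alpha(t)}$ has norm one and so is a square in $k_{F_1}^\times$. If $\alpha$ is ramified, then $r$ is odd, while $\ord^F(\alpha)=\mathbb Z$ by Lemma \ref{lem:jump}. So $\alpha$ does not contribute.

\smallskip\noindent\emph{Type II.} Here $\chi[\cO]=\epsilon^-[\cO]=1$, and we must show that $\eK[\cO]=\epsilon^+[\cO]$. Both are $1$ unless $0<r/2\in\ord^E(\alpha)$, so assume this.

If $E_\alpha/F_0$ is unramified, then $\overline{\alpha(t)}\in k_{F_0}^\times$ is a square in $k_{E_\alpha}^\times$, so $\eK[\cO]=1$. Also $\ord^F(\pm\alpha)=\ord^E(\pm\alpha)$. So both $\alpha$ and $-\alpha$ contribute to $\epsilon^+$, and $\epsilon^+[\cO]=1$.

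If $E_\alpha/F_0$ is ramified, then $r$ is odd. Write $\ord^F(\pm\alpha)=\pm c+2\mathbb Z$. The integers $r/2-c$ and $r/2+c$ have odd sum, so exactly one is even. Thus exactly one of $\pm\alpha$ contributes to $\epsilon^+$. Since $k_{E_\alpha}=k_{F_0}$, its contribution is $\eK[\cO]$.

\smallskip\noindent\emph{Type III.} Again $\chi[\cO]=1$. The two $\Gamma_E$-orbits contribute equally to $\epsilon^-$, so $\epsilon^-[\cO]=1$. The set $\cO$ is a single orbit of $\Gamma_F$ and a single orbit of $\Gamma_E\times\{\pm1\}$. Since $E_\alpha=F_\alpha$, the factors $\eK[\cO]$ and $\epsilon^+[\cO]$ are given by the same expression.

\smallskip\noindent\emph{Type IV.} Here $\chi[\cO]=\chi_\alpha(\delta_\alpha)$ with $\delta_\alpha\in F_1^\times$. The extension $E_\alpha/F_0$ has ramification index $2$, so $\ord^E(\alpha)=\mathbb Z$ by Lemma \ref{lem:jump}. Exactly one of $F_1,F_2,F_3$ is unramified over $F_0$. The field $E_\alpha$ is ramified over that one and unramified over the other two. Put $q=|k_{F_0}|$.

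(a) \emph{$F_1/F_0$ is unramified.} Then $\chi_\alpha$ is unramified quadratic and $v(\delta_\alpha)$ is even, so $\chi[\cO]=1$. The root is unramified over $F$, so $\epsilon^-[\cO]=1$. If $r>0$, then $r$ is odd, so $r/2\notin\ord^E(\alpha)$. Hence $\eK[\cO]=\epsilon^+[\cO]=1$.

(b) \emph{$F_2/F_0$ is unramified.} Then $\alpha$ is unramified over $E$ and ramified over $F$. Put $\varepsilon=(-1)^{v(\delta_\alpha)}$. We have $\chi[\cO]=\varepsilon$ and $\overline{\alpha(t)}=\varepsilon$. If $r=0$, the only factor on the right of \eqref{idB} is $\epsilon^-[\cO]=\varepsilon$. If $r>0$, then $r\in v(F_2^\times)=2\mathbb Z$ by \eqref{parity}, and $\ord^F(\alpha)=\mathbb Z$ by Lemma \ref{lem:jump}. So $\alpha$ contributes to both $\eK$ and $\epsilon^+$. The groups $k^1_{E_\alpha}$ and $k_{F_1}^\times$ have orders $q+1$ and $q-1$, whence
\[\eK[\cO]\,\epsilon^+[\cO]=\varepsilon^{(q+1)/2}\,\varepsilon^{(q-1)/2}=\varepsilon.\]

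(c) \emph{$F_3/F_0$ is unramified.} Then $\alpha$ is ramified over $E$, so $r>0$ and $\epsilon^-[\cO]=1$. Since $r$ is odd, $\epsilon^+[\cO]=1$. The character $\omega_{E_\alpha/F_3}=\omega_{F_1/F_0}\circ\Nm_{F_3/F_0}$ is trivial on $F_0^\times$. Computing $f(\alpha)$ with $X\in\mathfrak g_\alpha(F_1)$ and using Lemma \ref{lem:jump}, we get $f(\alpha)=1$, so $\eK[\cO]=1$.

It remains to show that $\chi_\alpha$ is trivial on $F_1^\times$. It is tame and extends $\omega_{E_\alpha/F_3}$, so it is trivial on $F_0^\times(1+\mathfrak p_{F_1})$. Choose a unit $u\in F_3$ of trace zero over $F_0$. By \eqref{parity}, $2ua_\alpha$ lies in $F_1$ and has odd valuation. It therefore generates $F_1^\times/F_0^\times(1+\mathfrak p_{F_1})$. By \eqref{gauss}, with $l=k_{F_3}$,
\[\chi_\alpha(2ua_\alpha)=q^{-1}\sum_{y\in l^\times}\sgn_{l^\times}(y)\,\psi_{F_3}(uy).\]
The character $\sgn_{l^\times}$ is constant on each of the $q+1$ cosets of $k_{F_0}^\times$, and these $q+1$ values add up to $0$. The sum of $\psi_{F_3}(uy)$ is $q-1$ over the trivial coset and $-1$ over every other coset. So the whole sum is $(q-1)+1=q$, and $\chi_\alpha(2ua_\alpha)=1$. (This is a tame case of the Fr\"ohlich--Queyrut theorem.)
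\end{proof}

This completes the proof of Theorem \ref{thm:comparison}.

\subsection{Example of $\mathrm{GL}_n$ in depth zero}\label{ss:example}
In \cite[\S6.2]{Wan22}, the depth-zero factor of $\epsilon_{\mathrm{HM}}$ is written as the determinant of $\Ad(t)$ on $\mathfrak g^0(F)_{x,0}/\mathfrak g^0(F)_{x,0+}$. In \cite[\S8.3]{Wan22} it is identified with Lusztig's character and then taken to be trivial. All these descriptions agree with \eqref{epm} if $E/F$ is unramified or $G^0=T$. The following example, which is not used above, shows that they differ in general.

Let $E/F$ be ramified and let $G=\mathrm{GL}_n$ with $n$ even. Let $L/E$ be unramified of degree $n$, so that $\Gal(L/F)=\langle\sigma\rangle\times\langle\mathrm{Fr}\rangle$. Let $L_1$ be the fixed field of $\sigma\,\mathrm{Fr}^{n/2}$. Take $T(E)=L^\times$, $S(F)=L_1^\times$, and $\theta$ regular of depth zero.

The extension $L_1/F$ is cyclic, with ramification index $2$. So there is exactly one symmetric orbit of roots, and it is of type IV(b). Hence $\epsilon^-$ is the unramified quadratic character of $L_1^\times$. The determinant, however, is
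\[\Nm_{k_{L_1}/k}\overline{\alpha(t)}=\epsilon^-(t)^{n/2}.\]
By Theorem \ref{thm:comparison}, the comparison identity fails with the trivial character in place of $\epsilon^-$. It also fails with the determinant when $4\mid n$.

This value of $\epsilon^-$ agrees with the known criterion for $\mathrm{GL}_n$. The parameter is $\Ind_{W_L}^{W_E}(\theta\mu)$, where $\mu$ is the unramified quadratic character of $L^\times$. It is conjugate-orthogonal when $\theta\mu$ is trivial on $L_1^\times$, that is, when $\theta|_{L_1^\times}=\epsilon^-$.

\end{document}
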